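\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{cor}[satz]{Corollary}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp sampling characterizations by Faber splines]{Sharp sampling characterizations and basis properties of higher order Faber splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all parameters for which the Faber splines of order $2m$ discretize the Besov and Triebel-Lizorkin spaces on the real line. Three questions are answered, each with all endpoints: when the sampling coefficients give an equivalent quasi-norm, when the splines form an unconditional basis, and when they can be ordered into a Schauder basis. The three ranges differ. The norm equivalence reaches up to smoothness $2m$ and survives in a region where the basis functions have left the space. In certain Besov spaces of smoothness exactly $2m$ the splines become a Schauder basis after a nonstandard ordering. This sharpens the sampling theorem of Derevianko and Ullrich. The case $m=1$ answers questions of Garrig\'os, Seeger and Ullrich on the Haar system.
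\end{abstract}

\maketitle

\section{Introduction}

This paper determines the exact range of smoothness in which Faber splines of order $2m$ discretize the spaces $B^r_{p,\theta}(\re)$ and $F^r_{p,\theta}(\re)$. These splines were introduced by Derevianko and Ullrich \cite{DU} in response to a problem of Triebel \cite[Problem 3.13]{Tr12}. They give an expansion
\begin{equation}\label{exp}
f=\sum_{j\ge-1}\sum_{k\in\zz}\lambda_{j,k}(f)\,s_{j,k}
\end{equation}
in which every coefficient is computed from at most $4m-1$ values of $f$. For $m=1$ they are Faber's hat functions. The main result of \cite{DU} (Theorem 4.1 and Section 6 there) concerns compactly supported $f$. It states the unconditional convergence of \eqref{exp} and the equivalence
\begin{equation}\label{equi}
\|f\|_{A^r_{p,\theta}}\asymp\|\lambda(f)\|_{a^r_{p,\theta}}
\end{equation}
for $1/p<r<\min\{2m-1+1/p,2m\}$ if $A=B$, and for $\max\{1/p,1/\theta\}<r<2m-1$ if $A=F$. No necessity is shown there.

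Much more is known for $m=1$, because the derivatives of hat functions are Haar functions. Sufficient conditions for both systems are due to Triebel \cite{Tr10,Tr12}. Seeger and Ullrich \cite{SU} and Garrig\'os, Seeger and Ullrich \cite{GSU-B,GSU-F} showed that his conditions for unconditionality of the Haar system are necessary. The Schauder basis property for natural orderings was settled in \cite{GSU18,GSU-B,GSU-F}; see also Oswald \cite{Os}. In \cite{GSU-fr} it was shown that the Haar coefficients still give an equivalent quasi-norm on Besov spaces of smoothness between $1/p$ and $1$, and the optimal analogue for $F$-spaces was left open. For Battle-Lemari\'e wavelets and $1<p,\theta<\infty$, the range of unconditionality follows from \cite{Tr10} and Srivastava \cite{Sr}. A.~Haar \cite{Ha} went beyond that range by oversampling.

We give a complete answer for every $m\in\N$, without oversampling and without support conditions. Put
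$$\sigma:=r-(2m-1).$$
The Faber splines form an unconditional basis (for $p,\theta<\infty$) if and only if
\begin{equation}\label{U}
\begin{aligned}
1/p&<r<2m-1+\min\{1,1/p\}&&\text{in the $B$-case},\\
\max\{1/p,1/\theta\}&<r<2m-1+\min\{1,1/p,1/\theta\}&&\text{in the $F$-case},
\end{aligned}
\end{equation}
see Theorem \ref{thm-unc}. This is the range suggested by the results above. The other two answers are less predictable.

The equivalence \eqref{equi} holds in the range \eqref{U} and in one further region (Theorem \ref{thm-equi}). This region is $1/p<\sigma<1$, where in the $F$-case one also needs $r>1/\theta$ and the single value $\sigma=1/\theta$ must be removed. For the Sobolev spaces $H^r_p$ with $2<p<\infty$, for example, \cite{DU} covers $1/2<r<2m-1$, whereas \eqref{equi} holds precisely for
$$1/2<r<2m,\qquad r\ne2m-1+1/p,\qquad r\ne2m-1/2.$$

In Theorem \ref{thm-sch} we decide when \emph{some} ordering of the system is a Schauder basis. The limiting results of \cite{GSU-B,GSU-F} concern natural orderings, and allowing all orderings changes the answer: the spaces $B^{2m}_{p,\theta}$ with $1/(2m)<p<1$ and $p<\theta<\infty$ are added. Apart from the Besov cases treated in \cite{GSU-fr}, the statements beyond unconditionality and natural orderings appear to be new even for $m=1$.

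Several of our tools have predecessors. The upper estimates use the almost diagonal technique of Frazier and Jawerth \cite{FJ}. Test functions repeated over many scales, with random signs, were used in \cite{CS,SU,Sr}. The comparison of partial sums with smooth wavelet projections comes from \cite{GSU17}, and narrow bumps placed on one scale or on many scales appear in \cite{GSU-B,Os}. The new ingredients are a Carleson estimate for the jumps of the spline interpolants, a second basis adapted to $r=2m$, and an ordering whose initial segments spread their boundary over many levels.

\textbf{Outline.} Section 2 recalls the Faber splines and contains the basic estimates. Sections 3, 4 and 5 treat the norm equivalence, unconditional bases and Schauder bases. Section 6 gives consequences for the Haar system. Facts about function spaces and two lemmas on sequences are collected in the Appendix.

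\textbf{Notation.} We fix $m\in\N$ and put $\kappa:=2^{2m-1}$. The pair $(A,a)$ stands for $(B^r_{p,\theta},b^r_{p,\theta})$ or $(F^r_{p,\theta},f^r_{p,\theta})$, where $r\in\re$, $0<p,\theta\le\infty$, and $p<\infty$ in the $F$-case. An index $I=(j,k)$ with $j\ge-1$ and $k\in\zz$ has the level $j_I=j$ and the interval $2^{-j_+}[k,k+1)$, where $j_+=\max\{j,0\}$. This interval is also called $I$. It has length $|I|$, left endpoint $x_I$ and characteristic function $\chi_I$. Inclusions between indices always refer to levels $\ge0$, and $\hat I$ is the dyadic parent of $I$ if $j_I\ge1$. We set
$$\varrho(I,Q):=|x_I-x_Q|/\max\{|I|,|Q|\}.$$
By $\Delta_h^n$ we denote the forward difference of order $n$, by $\cM$ the Hardy-Littlewood maximal operator, and by $C(\re)$ the bounded continuous functions. Constants in $\lesssim$ and $\asymp$ may depend on $m,r,p,\theta$ and on fixed auxiliary functions. The Daubechies wavelets $\phi_Q$, the coefficients $w_Q(f)$ and the admissible exponents $u,v$ are defined in the Appendix.

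\section{Faber splines and their wavelet coefficients}

\subsection{The Faber spline system}
By a spline we mean a function of class $C^{2m-2}$ that is a polynomial of degree at most $2m-1$ between its knots. Let $N$ be the B-spline with knots $0,1,\dots,2m$. It is positive on $(0,2m)$, symmetric about $m$, and satisfies $\kappa N(x/2)=\sum_n\binom{2m}{n}N(x-n)$. The function $\sum_nN(n)e^{int}$ has no real zeros \cite[Chapter 4]{Chui}. Hence there is an exponentially decaying sequence $(\alpha_n)$ such that
$$L(x):=\sum_n\alpha_nN(x+m-n)$$
satisfies $L(k)=\delta_{k,0}$ for $k\in\zz$. The functionals of \cite{DU} are $\lambda_{-1,k}(f)=f(k)$ and, for $j\ge0$,
\begin{equation}\label{lambda}
\lambda_{j,k}(f)=\sum_{l=0}^{2m-2}(-1)^lN(l+1)\Delta^{2m}_{2^{-j-1}}f\Big(\frac{2k+l}{2^{j+1}}\Big)=\sum_{i=0}^{4m-2}\beta_if\Big(\frac{2k+i}{2^{j+1}}\Big).
\end{equation}
The two-scale relation gives $\beta_i=(-1)^i\kappa N(\frac{i+1}2)\ne0$. The points in the last sum are the \emph{sample points} of $(j,k)$. We put
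$$s(x):=-\kappa^{-1}\sum_n\alpha_nL(2x-2n-2m+1),$$
$s_{-1,k}:=L(\cdot-k)$, and $s_{j,k}:=s(2^j\cdot-k)$ for $j\ge0$. The splines $L$ and $s$ decay exponentially together with their derivatives up to order $2m-1$.

\begin{lem}\label{lem-basic}
\begin{itemize}
\item[(i)] For $j\ge0$ the functional $\lambda_{j,k}$ annihilates all splines with knots in $2^{-j}\zz$, and $\lambda_{j,k}(x^{2m})=\beta_*2^{-2mj}$ with $\beta_*\ne0$.
\item[(ii)] $\lambda_I(s_Q)=\delta_{I,Q}$.
\item[(iii)] Let $n\ge0$. If $f$ is bounded and $\lambda_I(f)=0$ whenever $j_I<n$, then $f$ vanishes on $2^{-n}\zz$.
\end{itemize}
\end{lem}

\begin{proof}
By the symmetry of $N$,
$$\lambda_{0,k}(N(\cdot-n))=\kappa\sum_{i\in\zz}(-1)^iN\big(\tfrac{i+1}2\big)N\big(\tfrac{t-i-1}2\big),\qquad t=4m-2(k-n)+1.$$
Since $t$ is odd, the substitution $i\mapsto t-2-i$ reverses the sign, so the sum is zero. Moreover $\beta_*=4^{-m}(2m)!\sum_l(-1)^lN(l+1)\ne0$. This proves (i).

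If $g$ vanishes on $\zz$, then $\lambda_{0,k}(g)=-\kappa\sum_nN(n)g(k+n-\frac12)$. This convolution is invertible on $\ell_\infty$, which gives (iii) by induction. The function $s$ vanishes on $\zz$ and $s(n+m-\frac12)=-\alpha_n/\kappa$, so $\lambda_{0,k}(s)=\delta_{k,0}$. This is (ii) for equal levels. For $j_Q<j_I$ use (i). For $j_Q>j_I$ the function $s_Q$ vanishes at all points used by $\lambda_I$.
\end{proof}

By (iii), a function in $C(\re)$ is determined by its coefficients. In particular, (ii) identifies $s_{j,k}$ with the integrated dual Chui-Wang wavelets of \cite{DU}, the sign being fixed by biorthogonality. If $\sup_k|c_{j,k}|$ is summable in $j$, then $\sum c_Is_I$ converges absolutely and locally uniformly to a function in $C(\re)$ with coefficients $c$. This applies to every $c\in a$ when $r>1/p$.

\subsection{Synthesis and analysis}
Write $j=j_I$ and $l=j_Q$. From the decay of $s_I$ and the moments of $\phi_Q$ we get
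\begin{equation}\label{ws}
|w_Q(s_I)|\lesssim e^{-c\varrho(I,Q)}\begin{cases}2^{l-j},&l\le j,\\ \kappa^{j-l},&l>j.\end{cases}
\end{equation}
For $l>j$ the left side is zero unless $\supp\phi_Q$ meets $2^{-j-1}\zz$.

\begin{prop}\label{prop-syn}
Let $u,v$ be admissible and $\max\{1,1/u\}-1<r<2m-1+1/v$. For small $\eps>0$ the matrix with entries
$$2^{\eps(|j_I-j_Q|+\varrho(I,Q))}|w_Q(s_I)|$$
is bounded on $a$. In particular, $\|\sum c_Is_I\|_A\lesssim\|c\|_a$ if $c$ is finitely supported or $r>1/p$. The same holds with $L(2^j\cdot-k)$ in place of $s_{j,k}$ for $j\ge0$.
\end{prop}

\begin{proof}
Split the matrix according to $d=|j-l|$ and $R-1\le\varrho(I,Q)<R$, $R\in\N$. For $l\le j$ we apply Lemma \ref{lem-transfer}(i). For $l>j$ each $I$ occurs in only $O(R)$ nonzero entries, and we apply Lemma \ref{lem-transfer}(ii). The norms of the pieces are at most a constant times
$$R^Ce^{-cR}2^{\eps(d+R)}\big(2^{-d(r+1-\max\{1,1/u\})}+2^{d(\sigma-1/v)}\big).$$
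Every positive power of this is summable in $d$ and $R$ if $\eps$ is small.
\end{proof}

We call $(\Lambda_I)$ a \emph{sampling family of order $n$} if each $\Lambda_I$ is a combination of boundedly many point evaluations, with bounded coefficients, at points within distance $C|I|$ of $x_I$, and if $\Lambda_I$ annihilates the polynomials of degree less than $n$ whenever $j_I\ge1$. Thus $(\lambda_I)$ has order $2m$.

\begin{prop}\label{prop-ana}
Let $(\Lambda_I)$ be a sampling family of order $n>r$.
\begin{itemize}
\item[(i)] If $u$ is admissible and $r>1/u$, then $\|\Lambda(f)\|_a\lesssim\|f\|_A$.
\item[(ii)] Let $p<\infty$, and let $r>1/p$ or $r=1/p\ge1$. For $f\in F^r_{p,\infty}$ there is $G\ge0$ with $\|G\|_p\lesssim\|f\|_{F^r_{p,\infty}}$ and
$$|I|^{1-rp}|\Lambda_I(f)|^p\lesssim\int_{I^*}G^p\qquad\text{for all }I.$$
Here $I^*=[x_I-C_1|I|,x_I+C_1|I|]$ with a fixed large $C_1$.
\end{itemize}
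\end{prop}

\begin{proof}
In both cases $f\in B^0_{\infty,1}$, so $\Lambda_I(f)=\sum_Qw_Q(f)\Lambda_I(\phi_Q)$. Taylor's formula gives $|\Lambda_I(\phi_Q)|\lesssim2^{-n(j-l)_+}$. Only those $Q$ contribute for which $\supp\phi_Q$ contains a point used by $\Lambda_I$. There are boundedly many of them on each level, and they satisfy $\varrho(I,Q)\lesssim1$. By Lemma \ref{lem-transfer}, the terms with $j-l=d\ge0$ define an operator on $a$ of norm $O(2^{d(r-n)})$. Those with $l-j=d>0$ define one of norm $O(2^{-d(r-1/u)})$. This proves (i).

For (ii) put $G=\sup_Q|Q|^{-r}|w_Q(f)|\chi_{Q^*}$. Its $L_p$-norm is controlled by the maximal inequality. The contributing $Q$ with $l\le j$ satisfy $Q^*\supset I$, so together they give at most $C|I|^r\inf_IG$. Now let $l>j$, and let $y\in\supp\phi_Q$ be a point used by $\Lambda_I$. Then $Q^*$ contains $Y_l=[y+2^{-l-1},y+2^{-l})$, so
$$|w_Q(f)|\lesssim2^{-l(r-1/p)}\|G\|_{L_p(Y_l)}.$$
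The $Y_l$ are disjoint subsets of $I^*$. The sum over $l>j$ is therefore $O(|I|^{r-1/p}\|G\|_{L_p(I^*)})$. For $r>1/p$ this is a geometric series, and for $r=1/p$ we use $p\le1$.
\end{proof}

\begin{prop}\label{prop-iso}
If \eqref{U} holds, then $\lambda$ is an isomorphism of $A$ onto $a$, with inverse $c\mapsto\sum c_Is_I$.
\end{prop}

\begin{proof}
There are admissible $u,v$ with $1/u<r<\min\{2m,2m-1+1/v\}$. Both maps are bounded by Propositions \ref{prop-syn} and \ref{prop-ana}. They are inverse to each other by Lemma \ref{lem-basic}.
\end{proof}

\section{Sampling characterization of Besov-Triebel-Lizorkin spaces}

\begin{satz}\label{thm-equi}
The equivalence \eqref{equi} holds for all continuous $f\in A$ if and only if
\begin{itemize}
\item[(i)] in the $B$-case, $1/p<r<2m$ and $\sigma\ne1/p$;
\item[(ii)] in the $F$-case, $\max\{1/p,1/\theta\}<r<2m$ and either $\sigma<\min\{1/p,1/\theta\}$ or $1/p<\sigma\ne1/\theta$.
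\end{itemize}
Suppose that these conditions hold, and let $f\in C(\re)$. If $\sigma<1/p$, then $f\in A$ if and only if $\lambda(f)\in a$. If $\sigma>1/p$, then $f\in A$ if and only if $\lambda(f)\in a$ and $f\in C^{2m-1}(\re)$.
\end{satz}

We begin with the region $\sigma>1/p$, in which the functions $s_I$ do not belong to $A$. For $m=1$ in the $B$-case, the next estimate corresponds to \cite[Theorem 1.6]{GSU-fr}.

\begin{prop}\label{prop-beyond}
Let the conditions of Theorem \ref{thm-equi} hold with $\sigma>1/p$. If $f\in C^{2m-1}(\re)$ is bounded and $\lambda(f)\in a$, then $f\in A$ and $\|f\|_A\lesssim\|\lambda(f)\|_a$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to jumps.} For $j\ge0$ the spline $J_jf=\sum_{j_I<j}\lambda_I(f)s_I$ has knots in $2^{-j}\zz$ and agrees there with $f$, by Lemma \ref{lem-basic}. Let $\kappa^j\xi_{j,k}$ be the jump of $(J_jf)^{(2m-1)}$ at $2^{-j}k$, and put $\xi_{-1,k}=0$. Since $N$ is the Peano kernel of $\Delta_1^{2m}$,
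\begin{equation}\label{peano}
\begin{aligned}
\Delta^{2m}_{2^{-j}}f(2^{-j}k)&=\sum_nN(n)\xi_{j,k+n},\\
\xi_{j,k}&=\sum_n\alpha_n\Delta^{2m}_{2^{-j}}f(2^{-j}(k+n-m)).
\end{aligned}
\end{equation}
Consider the Faber coefficients of $f$ of order $2m+2$. By \eqref{lambda} and \eqref{peano}, the one with index $(j,k)$, $j\ge0$, is a fixed finite combination of the numbers $\xi_{j+1,2k+n}$. Condition \eqref{U} holds with $m+1$ in place of $m$. By Proposition \ref{prop-iso} for that order, it suffices to prove $\|\xi\|_a\lesssim\|\lambda(f)\|_a$.

Let $\gamma_n$ be the jump of $s^{(2m-1)}$ at $n/2$. Put $e_{j+1,n}=\kappa^{-1}\sum_k\gamma_{n-2k}\lambda_{j,k}(f)$ for $j\ge0$, and $e=0$ on the levels $-1$ and $0$. The $\gamma_n$ decay exponentially, so $\|e\|_a\lesssim\|\lambda(f)\|_a$ by Lemma \ref{lem-transfer}. The formula for $J_{j+1}f-J_jf$ gives
\begin{equation}\label{rec}
\xi_{j+1,2k}=\kappa^{-1}\xi_{j,k}+e_{j+1,2k},\qquad\xi_{j+1,2k+1}=e_{j+1,2k+1}.
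\end{equation}

\emph{Step 2: solving \eqref{rec} from the fine scales.} Since $f\in C^{2m-1}$, we have $\Delta_h^{2m}f=o(h^{2m-1})$ locally uniformly. Since $f$ is bounded and $\alpha_n$ decays exponentially, \eqref{peano} yields $\kappa^d\xi_{j+d,2^dk}\to0$ as $d\to\infty$. Hence
$$\xi_{j,k}=-\sum_{d\ge1}\kappa^de_{j+d,2^dk}.$$
By Lemma \ref{lem-transfer}(ii), the $d$-th term has quasi-norm $O(2^{-d(\sigma-1/u)}\|e\|_a)$. This finishes the $B$-case, and the $F$-case with $\sigma>1/\theta$. In the remaining case $1/p<\sigma<1/\theta$ it still gives
\begin{equation}\label{sup}
\|\xi\|_{f^r_{p,\infty}}\lesssim\|e\|_{f^r_{p,\infty}}\le\|e\|_{f^r_{p,\theta}}.
\end{equation}

\emph{Step 3: solving \eqref{rec} from the coarse scales.} Let $1/p<\sigma<1/\theta$. Put $U_I=(|I|^{-r}|\xi_I|)^\theta$ and $V_I=(|I|^{-r}|e_I|)^\theta$, and fix $q$ with $2^{\sigma\theta}<q<2$. By \eqref{rec}, a left child satisfies $U_I\le qU_{\hat I}+CV_I$, and a right child satisfies $U_I=V_I$. Multiply by $|I|$ and sum over the $I\subsetneq Q$ up to a finite level. Since $q/2<1$, the terms with $U_{\hat I}$ can be absorbed. We obtain
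$$\sum_{I\subset Q}|I|U_I\lesssim|Q|U_Q+\sum_{I\subset Q}|I|V_I\le\int_QH,\qquad H:=\sup_IU_I\chi_I+\sum_IV_I\chi_I.$$
Now we argue as in the dyadic Carleson embedding theorem. Let $h\ge0$ have the averages $h_I$. Group the intervals with $h_I>t$ under the maximal ones. This gives
$$\int h\sum_IU_I\chi_I=\int_0^\infty\sum_{h_I>t}|I|U_I\,dt\lesssim\int_0^\infty\int_{\{\cM h>t\}}H\,dx\,dt=\int H\,\cM h.$$
As $1<p/\theta<\infty$, duality yields $\|\sum U_I\chi_I\|_{p/\theta}\lesssim\|H\|_{p/\theta}$. By \eqref{sup}, this implies $\|\xi\|_a\lesssim\|e\|_a$.
\end{proof}

For the necessity we use two test functions. One is the bump $\eta$ from the Appendix. For the other, take $\Theta\in C_c^\infty(-\frac12,\frac12)$ with $\Theta=1$ on $[-\frac14,\frac14]$, and put
$$\tau(x):=x_+^{2m-1}\Theta(x),\qquad\tau_{j,k}:=\tau(2^j\cdot-k)\quad(j\ge0).$$
Then $\tau\in A$ if $\sigma<1/p$. The function $\tau$ vanishes on $\frac12\zz$. It is also the sum of a spline with the single knot $0$ and a smooth function. Hence $\lambda_I(\tau_Q)=0$ for $j\le l$. For $j>l$ we have $|\lambda_I(\tau_Q)|\lesssim2^{-2m(j-l)}$, and this vanishes unless $\varrho(I,Q)\lesssim1$. Lemma \ref{lem-transfer}(i) gives
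\begin{equation}\label{tau}
\Big\|\lambda\Big(\sum c_Q\tau_Q\Big)\Big\|_a\lesssim\|c\|_a\qquad(r<2m)
\end{equation}
for finite sums. With the number $\omega\ne0$ from the Appendix, we also have
\begin{equation}\label{wtau}
w_{l,0}(\tau)=\omega\kappa^{-l}\qquad(l\ge l_0).
\end{equation}

The next lemma shows that in the $F$-case the index $\theta$ is subject to the same obstructions as $p$.

\begin{lem}\label{lem-tower}
Assume that $r<2m$ and that \eqref{equi} holds for all continuous $f\in A$. Let $(\zeta,\Gamma)$ be $(\eta,\lambda)$ or $(\tau,w)$, and let $g=\sum_{j\ge0}y_j\zeta(2^j\cdot)$ be a finite sum that belongs to $A$. Then
\begin{equation}\label{tower}
\big\|\big(2^{j(r-1/t)}\Gamma_{j,0}(g)\big)_{j\ge0}\big\|_{\ell_\nu}\lesssim\big\|\big(2^{j(r-1/t)}y_j\big)_{j\ge0}\big\|_{\ell_\nu}.
\end{equation}
Here $(t,\nu)=(p,\theta)$ in the $B$-case. In the $F$-case both $(t,\nu)=(p,p)$ and $(t,\nu)=(\theta,\theta)$ are allowed.
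\end{lem}

\begin{proof}
By \eqref{equi}, \eqref{atoms} and \eqref{tau},
\begin{equation}\label{Gamma}
\Big\|\Gamma\Big(\sum c_I\zeta_I\Big)\Big\|_a\lesssim\|c\|_a
\end{equation}
for every finite sum over levels $\ge0$ that belongs to $A$. For $t=p$ the claim follows from \eqref{towernorm}.

Consider the $F$-case with $t=\theta$. Take $T$ so large that $y_j=0$ for $j\ge T$. For a vector $z=(z_j)_{0\le j<T}$ define the sequence $z^{[M]}$ by
$$z^{[M]}_{iT+j,\,2^jk}=2^{-iTr}z_j\qquad(0\le i<M,\ 0\le k<2^{iT},\ 0\le j<T),$$
all other entries being zero. Let $\theta<\infty$, and let $h$ be the $1$-periodic extension of $\sum_j(2^{jr}|z_j|)^\theta\chi_{j,0}$. Then
$$\|z^{[M]}\|_{f^r_{p,\theta}}=\Big\|\Big(\sum_{i<M}h(2^{iT}\cdot)\Big)^{1/\theta}\Big\|_{L_p[0,1)}.$$
The functions $h(2^{iT}\cdot)$ depend on disjoint blocks of binary digits. They are therefore independent, identically distributed and bounded. The law of large numbers gives
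\begin{equation}\label{lln}
\lim_{M\to\infty}M^{-1/\theta}\|z^{[M]}\|_{f^r_{p,\theta}}=\|(2^{j(r-1/\theta)}z_j)\|_{\ell_\theta}.
\end{equation}
For $\theta=\infty$ this holds too, since the maximum of such variables tends to their supremum almost everywhere.

Put $g_{i,k}=2^{-iTr}g(2^{iT}\cdot-k)$. For any signs, $\sum\eps_{i,k}g_{i,k}$ belongs to $A$ and equals $\sum c_I\zeta_I$ with $|c|=|y^{[M]}|$. Also $\Gamma_{iT+j,2^jk}(g_{i,k})=2^{-iTr}z_j$ with $z_j=\Gamma_{j,0}(g)$. Lemma \ref{lem-signs} and \eqref{Gamma} give $\|z^{[M]}\|_a\lesssim\|y^{[M]}\|_a$. Now apply \eqref{lln} and let $T\to\infty$.
\end{proof}

\begin{prop}\label{prop-nec}
If \eqref{equi} holds for all continuous $f\in A$, then the conditions of Theorem \ref{thm-equi} are satisfied.
\end{prop}

\begin{proof}
\emph{Step 1: $r<2m$.} For $f\in C_c^\infty$ the functions $2^{2mj}\sum_k\lambda_{j,k}(f)\chi_{j,k}$ converge uniformly to $\beta_*f^{(2m)}/(2m)!$. If $r\ge2m$, this forces $r=2m$, $\theta=\infty$ and $\|f^{(2m)}\|_p\lesssim\|f\|_A$. The functions $\Theta(x)\sum_{i=1}^D2^{-2mi}\cos(2^{i+1}\pi x)$ are bounded in $B^{2m}_{\infty,\infty}$ and have a common compact support, so they are bounded in $A$. On $[-\frac14,\frac14]$ their derivatives of order $2m$ are lacunary sums with $L_p$-norm $\gtrsim\sqrt D$ \cite[Chapter V]{Zy}. This is a contradiction.

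From now on, $(t,\nu)$ is any pair allowed in Lemma \ref{lem-tower}.

\emph{Step 2: $r>1/t$.} For $g=\eta(2^D\cdot)$ we have $\lambda_{j,0}(g)=\beta_0$ if $0\le j<D$. So \eqref{tower} excludes $r<1/t$, and it excludes $r=1/t$ if $\nu<\infty$. For $r=1/t$ and $\nu=\infty$ take $g=\sum_{d=1}^D\eta(2^d\cdot)$, for which $\lambda_{0,0}(g)=D\beta_0$.

\emph{Step 3: $\sigma\ne1/t$.} The function
$$g=\sum_{d=1}^D\big(\kappa^{-d}\tau(2^d\cdot)-\kappa^{-d-2D}\tau(2^{d+2D}\cdot)\big)$$
vanishes near $0$ and thus lies in $C_c^\infty$. Let $D+l_0\le l\le2D$. By \eqref{wtau}, the first terms contribute $D\omega\kappa^{-l}$ to $w_{l,0}(g)$. The second terms contribute $O(\kappa^{-2D})$. If $\sigma=1/t$, then for large $D$ the left side of \eqref{tower} is $\gtrsim D^{1+1/\nu}$, while the right side is $(2D)^{1/\nu}$.

\emph{Step 4.} In the $F$-case with $\sigma<1/p$ we may take $g=\tau$ and $t=\theta$. Then \eqref{wtau} and \eqref{tower} give $\sigma\le1/\theta$, and Step 3 gives $\sigma<1/\theta$.
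\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-equi}]
Necessity is Proposition \ref{prop-nec}. If the conditions hold with $\sigma<1/p$, they reduce to \eqref{U}, and Proposition \ref{prop-iso} applies. If $\sigma>1/p$, then $A\hookrightarrow B^{r-1/p}_{\infty,\infty}\subset C^{2m-1}$, and we combine Propositions \ref{prop-ana}(i) and \ref{prop-beyond}.
\end{proof}

\section{Faber splines as an unconditional basis}

\begin{satz}\label{thm-unc}
\begin{itemize}
\item[(i)] Condition \eqref{U} holds if and only if $A\subset C(\re)$ and $\lambda$ is an isomorphism of $A$ onto $a$.
\item[(ii)] Let $p,\theta<\infty$. The system $(s_I)$ is an unconditional basis of $A$ if and only if \eqref{U} holds.
\end{itemize}
\end{satz}

The function $L^{(2m-1)}$ has a nonzero jump at some integer $k$. As in \eqref{wtau}, $w_{l,2^lk}(L)$ is then a fixed nonzero multiple of $\kappa^{-l}$ for large $l$. By \eqref{towernorm},
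\begin{equation}\label{Lnot}
L\in A\quad\Longrightarrow\quad\sigma\le1/p,\ \text{ with strict inequality if }p,\theta<\infty.
\end{equation}
We must also rule out that $(s_I)$ is a basis with coefficient functionals other than $\lambda_I$.

\begin{lem}\label{lem-min}
Let $p,\theta<\infty$, and let some ordering of $(s_I)$ be a Schauder basis of $A$. Then $\sigma<1/p$ and $r\ge1/p$. If $r=1/p$, then $\theta\le1$ in the $B$-case and $p\le1$ in the $F$-case. In particular, $A\hookrightarrow C(\re)$ and the coefficient functionals are the $\lambda_I$.
\end{lem}

\begin{proof}
The first claim is \eqref{Lnot}. Put $g_M=M^{-1}\sum_{n=1}^ML(2^n\cdot)$. Only finitely many $\lambda_I(g_M)$ are nonzero. By Lemma \ref{lem-basic}, $g_M$ is a finite combination of the $s_I$, and the coefficient of $s_{-1,0}$ is $1$. Coefficient functionals of a basis are continuous, so $g_M$ does not tend to zero in $A$.

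On the other hand, Proposition \ref{prop-syn} gives $\|g_M\|_{B^{1/q}_{q,t}}\lesssim M^{1/t-1}$ for all $q<\infty$. In each of the excluded cases, some space $B^{1/q}_{q,t}$ with $t>1$ embeds into $A$; see the Appendix. This is a contradiction.
\end{proof}

\begin{prop}\label{prop-unc}
If $p,\theta<\infty$ and $(s_I)$ is an unconditional basis of $A$, then \eqref{equi} holds for all $f\in A$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-min}, it suffices to show $\|\sum c_Is_I\|_A\asymp\|c\|_a$ for finite sums. We use that bounded multipliers of an unconditional basis act uniformly boundedly, also in a quasi-Banach space \cite{AABW}.

Both $s$ and $L$ have a nonzero wavelet coefficient on some level $\ge0$. Hence each $I$ has a $Q$ with $|w_Q(s_I)|\gtrsim1$, $0\le j_Q-j_I\lesssim1$ and $\varrho(I,Q)\lesssim1$. Lemmas \ref{lem-signs} and \ref{lem-transfer} give
$$\Big\|\sum c_Is_I\Big\|_A\gtrsim\max_{\eps_I=\pm1}\Big\|\sum\eps_Ic_Iw(s_I)\Big\|_a\gtrsim\Big\|\max_I|c_Iw(s_I)|\Big\|_a\gtrsim\|c\|_a.$$

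For the converse we may assume that $c_{j,k}=0$ unless $k$ lies in a fixed residue class modulo $2m$. Put $\tilde\eta_{-1,k}=\eta_{-1,k}$ and $\tilde\eta_{j,k}=\eta_{j+1,2k+1}$ for $j\ge0$. Let $I,Q$ lie in the support of $c$ with $j_I\le j_Q$. Then $\lambda_I(\tilde\eta_Q)=0$ for $I\ne Q$, and $\lambda_I(\tilde\eta_I)\in\{1,\beta_1\}$. We can therefore choose signs level by level, starting from the coarsest, so that $f=\sum\eps_Ic_I\tilde\eta_I$ satisfies $|\lambda_I(f)|\gtrsim|c_I|$ for all $I$. Unconditionality and \eqref{atoms} give $\|\sum c_Is_I\|_A\lesssim\|f\|_A\lesssim\|c\|_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unc}]
Sufficiency follows from Proposition \ref{prop-iso}. Conversely, both properties imply \eqref{equi} and $L\in A$. For (i), note that $L$ is the preimage of a unit vector. For (ii), use Proposition \ref{prop-unc}. By \eqref{Lnot} we have $\sigma\le1/p$, and then the conditions of Theorem \ref{thm-equi} reduce to \eqref{U}.
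\end{proof}

\section{Faber splines as a Schauder basis}

\begin{satz}\label{thm-sch}
Let $p,\theta<\infty$. The system $(s_I)$ can be ordered into a Schauder basis of $A$ if and only if one of the following conditions holds:
\begin{itemize}
\item[(i)] $1/p<r<\min\{2m-1+1/p,2m\}$;
\item[(ii)] $r=1/p$ and $1/(2m)<p\le1$, with $\theta=p$ in the $B$-case;
\item[(iii)] $A=B^{2m}_{p,\theta}$ with $1/(2m)<p<1$ and $\theta>p$.
\end{itemize}
In cases (i) and (ii), every ordering in which $h(I):=j_I+|\lfloor x_I\rfloor|$ is nondecreasing gives a basis.
\end{satz}

For a finite set $E$ of indices we write $S_Ef=\sum_{I\in E}\lambda_I(f)s_I$. Let $A\hookrightarrow C(\re)$ contain all $s_I$. Then an ordering gives a basis if and only if the span is dense and the operators $S_E$ are uniformly bounded as $E$ runs through the initial segments.

\subsection{Natural orderings}

\begin{prop}\label{prop-nat}
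Let $A=F^r_{p,\theta}$, $\theta<\infty$, satisfy (i) or (ii). Every ordering in which $h$ is nondecreasing is a Schauder basis of $A$.
\end{prop}

\begin{proof}
The space $C_c^\infty$ is dense in $A$. It is contained in $B^{r'}_{p,p}\hookrightarrow A$ for some $r'>r$ that satisfies \eqref{U}. So the span of $(s_I)$ is dense, and it suffices to bound $S_Ef$ for $f\in C_c^\infty$.

An initial segment satisfies $\{h<n\}\subset E\subset\{h\le n\}$ for some $n$. By \eqref{exp},
$$z_Q:=w_Q(S_Ef)-\one_E(Q)w_Q(f)=\sum_I\big(\one_E(I)-\one_E(Q)\big)w_Q(s_I)\lambda_I(f).$$
In each nonzero term,
$$|h(I)-n|+|h(Q)-n|=|h(I)-h(Q)|\le|j_I-j_Q|+\varrho(I,Q)+1.$$
Thus Proposition \ref{prop-syn}, applied on $b^r_{p,p}$, gives
$$\|2^{\eps|h-n|}z\|_{b^r_{p,p}}\lesssim\|2^{-\eps|h-n|}\lambda(f)\|_{b^r_{p,p}}.$$
Among the indices whose intervals contain a given point, $h$ takes each value at most once. Hence the left side dominates $\|z\|_{f^r_{p,\theta}}$. For each $t$, the intervals $I^*$ with $h(I)=t$ have bounded overlap. By Proposition \ref{prop-ana}(ii), the $p$-th power of the right side is at most a constant times
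$$\sum_t2^{-\eps p|t-n|}\sum_{h(I)=t}\int_{I^*}G^p\lesssim\|f\|_A^p.$$
Since also $\|\one_Ew(f)\|_a\lesssim\|f\|_A$, the claim follows.
\end{proof}

\subsection{The line $r=2m$}
Here we gain one vanishing moment by comparing a coefficient with that of its parent. Put
$$\Lambda_I:=\lambda_I-4^{-m}\lambda_{\hat I}\quad(j_I\ge1),\qquad\Lambda_I:=\lambda_I\quad(j_I\le0).$$
By Lemma \ref{lem-basic}(i), this is a sampling family of order $2m+1$. It first gives a negative result.

\begin{prop}\label{prop-neg2m}
Let $1/(2m)\le p<\infty$, and let $f\in C_c^\infty$ equal $x^{2m}$ on $[0,2m]$. Then $\|f-S_Ef\|_{F^{2m}_{p,\infty}}\gtrsim1$ for all finite $E$ containing $(0,0)$.
\end{prop}

\begin{proof}
We may assume that the quasi-norm is finite. The maximal intervals $I\subset[0,1)$ with $I\notin E$ form a finite partition of $[0,1)$, and their parents lie in $E$. For these intervals $\Lambda_I(f-S_Ef)=\beta_*|I|^{2m}$. Proposition \ref{prop-ana}(ii), applied to $f-S_Ef$, gives $|I|\lesssim\int_{I^*}G^p$. By Vitali's covering lemma, some disjoint subfamily of the $I^*$ has total length $\gtrsim1$. Hence $\|G\|_p\gtrsim1$.
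\end{proof}

The system biorthogonal to $(\Lambda_I)$ consists of $\Phi_{-1,k}:=s_{-1,k}$ and
$$\Phi_{j,k}:=\Phi(2^j\cdot-k)\quad(j\ge0),\qquad\text{where }\ \Phi:=\sum_{I\subset[0,1)}|I|^{2m}s_I.$$
Indeed, on levels $\ge0$ we have $\lambda_I(\Phi_Q)=(|I|/|Q|)^{2m}$ if $I\subset Q$, and $\lambda_I(\Phi_Q)=0$ otherwise. This gives $\Lambda_I(\Phi_Q)=\delta_{I,Q}$.

\begin{prop}\label{prop-Phi}
In case (iii), $\Lambda$ is an isomorphism of $A$ onto $a$, with inverse $c\mapsto\sum c_I\Phi_I$.
\end{prop}

\begin{proof}
The map $\Lambda$ is bounded by Proposition \ref{prop-ana}(i) and injective by Lemma \ref{lem-basic}(iii). It remains to bound the synthesis. The main point is
\begin{equation}\label{wPhi}
\sum_{j_Q=l}|w_Q(\Phi)|^p\lesssim\kappa^{-lp}\qquad(l\ge0).
\end{equation}

Let $P$ be the $1$-periodic Bernoulli function of degree $2m$, minus its value at $0$. It vanishes on $\zz$ and differs from $x^{2m}$ by a spline with integer knots. By Lemma \ref{lem-basic}, $P=\beta_*\sum_{j_I\ge0}|I|^{2m}s_I$. So this sum is a polynomial on $[0,1]$. If $\supp\phi_Q\subset[0,1]$, we therefore have
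$$w_Q(\Phi)=-\sum_{j_I\ge0,\ I\not\subset[0,1)}|I|^{2m}w_Q(s_I).$$
For all other $Q$ we use the sum that defines $\Phi$. In both cases every $I$ that occurs satisfies $|x_I-x_Q|\ge\dist(x_Q,\{0,1\})-C|Q|$. By \eqref{ws}, the level $j$ contributes to $|w_Q(\Phi)|$ at most a constant times
$$2^{-2mj}\kappa^{-(l-j)_+}\exp\big(-c\,2^{\min\{j,l\}}\dist(x_Q,\{0,1\})\big).$$
For $j<l$ it contributes only if $\supp\phi_Q$ meets $2^{-j-1}\zz$. The $p$-th powers of the exponential factors thus have a bounded sum over the relevant $Q$. Since $p<1$, the left side of \eqref{wPhi} is at most a constant times
$$\sum_{j<l}(2^{-j}\kappa^{-l})^p+\sum_{j\ge l}2^{-2mjp}\lesssim\kappa^{-lp}.$$

By scaling, $\sum_{j_Q=l}|w_Q(\Phi_I)|^p\lesssim\kappa^{(j-l)p}$ for $l\ge j=j_I$. For $l<j$ the exponential decay of $\Phi$ gives the bound $C2^{(l-j)p}$. For $j=-1$ we use \eqref{ws}. Put $X_j=\sum_{j_I=j}|I|^{1-2mp}|c_I|^p$, and let $Y_l$ be the same quantity for $w(\sum c_I\Phi_I)$. Then
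$$Y_l\lesssim\sum_{j\le l}2^{-(l-j)(1-p)}X_j+\sum_{j>l}2^{-(j-l)((2m+1)p-1)}X_j.$$
Both kernels are summable, and Young's inequality in $\ell_{\theta/p}$ finishes the proof.
\end{proof}

In the coordinates $\Lambda$, the operator $S_E$ differs from a coordinate projection only on the boundary
$$\partial E:=\{I:\ j_I\ge1,\ \one_E(I)\ne\one_E(\hat I)\}.$$
For $j_Q\ge0$, let $\mu_E(Q,j)$ be the proportion of $Q$ covered by the intervals $I\subsetneq Q$ of level $j$ in $\partial E$. For $y\ge0$ put $y_l^*=\sup_{n\ge1}\frac1n\sum_{j=l+1}^{l+n}y_j$.

\begin{lem}\label{lem-order}
There is an ordering of the indices whose initial segments $E$ satisfy, uniformly,
\begin{equation}\label{thin}
\sum_j\mu_E(Q,j)\,y_j\lesssim y^*_{j_Q}\qquad\text{for all $Q$ with $j_Q\ge0$ and all }y\ge0.
\end{equation}
It has initial segments $E_1\subset E_2\subset\dots$ that exhaust the indices and satisfy $\sum_j\mu_{E_i}(Q,j)\le1$ and $\lim_{i\to\infty}\sup_j\mu_{E_i}(Q,j)=0$ for each $Q$.
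\end{lem}

\begin{proof}
\emph{Step 1: one tree.} Fix $n\in\N$ and an integer $T>n+2^{n+1}n$. The candidates on level $0$ are the unit intervals in $[-n,n)$. On level $j=0,\dots,T-1$, list the candidates from left to right and reject every $(T-j)$-th one. Accept the others, and take their children as the candidates on level $j+1$. Nothing is rejected on the levels $j\le n$, and everything is rejected on level $T-1$. Let $E$ consist of the accepted intervals and the indices of level $-1$ in $[-n,n)$. Then $\partial E$ is the set of rejected intervals. These are disjoint, so $\sum_j\mu_E(Q,j)\le1$.

If $Q\notin E$, then $\mu_E(Q,\cdot)=0$. Let $Q\in E$ have level $l\ge0$. For $l<j<T$, let $\pi_j$ be the proportion of $Q$ covered by candidates of level $j$. These candidates are consecutive in the list. Hence
$$\Big|\mu_E(Q,j)-\frac{\pi_j}{T-j}\Big|\le2^{l-j},\qquad\pi_{j+1}=\pi_j-\mu_E(Q,j),\qquad\pi_{l+1}=1.$$
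For $j\le T-2$ it follows that
$$\frac{\pi_{j+1}}{T-j-1}\le\frac{\pi_j}{T-j}+\frac{2^{l-j}}{T-j-1}.$$
We sum these inequalities and use $(T-l)/(T-j-1)\le j-l+2$. This gives $\pi_j/(T-j)\lesssim1/(T-l)$. Therefore
\begin{equation}\label{mu}
\mu_E(Q,j)\lesssim2^{l-j}+\frac1{T-l}\qquad(\max\{l,n\}<j<T),
\end{equation}
and $\mu_E(Q,j)=0$ for all other $j$. This implies \eqref{thin}.

\emph{Step 2: the ordering.} Let $E_0=\emptyset$, and let $E_i$ be the set from Step 1 with parameters $n_i,T_i$, where $n_{i+1}\ge T_i$. These sets increase and exhaust the indices. The assertion on $\sup_j\mu_{E_i}(Q,j)$ follows from \eqref{mu}.

Write $I\prec I'$ if $(x_I,j_I)$ precedes $(x_{I'},j_{I'})$ lexicographically. List the blocks $E_{i+1}\setminus E_i$ one after another, each in the order $\prec$. An initial segment then has the form $E=E_i\cup(E_{i+1}\cap W)$ with $W=\{I:I\preceq I_0\}$. Consequently
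$$\partial E\subset\partial E_i\cup\partial E_{i+1}\cup\partial W.$$
A parent precedes its children. So $I\in\partial W$ implies $\hat I\preceq I_0\prec I$, and hence $x_{I_0}\in\hat I$. Thus $\partial W$ has at most two elements on each level, and $\mu_W(Q,j)\le2^{1+j_Q-j}$. All three sets satisfy \eqref{thin}, and so does $E$.
\end{proof}

\begin{prop}\label{prop-exotic}
In case (iii), the ordering of Lemma \ref{lem-order} gives a Schauder basis.
\end{prop}

\begin{proof}
We have $\Lambda(S_Ef)=\one_E\Lambda(f)+z$, where $z_I=\pm4^{-m}\lambda_{\hat I}(f)$ for $I\in\partial E$ and $z_I=0$ otherwise. By telescoping,
$$|I|^{-2m}4^{-m}\lambda_{\hat I}(f)=\sum_{Q\supsetneq I}|Q|^{-2m}\Lambda_Q(f).$$
Put $X_Q=|Q|^{1-2mp}|\Lambda_Q(f)|^p$. Since $p<1$,
\begin{equation}\label{Z}
Z_j:=\sum_{j_I=j}|I|^{1-2mp}|z_I|^p\le\sum_{j_Q\ge0}X_Q\,\mu_E(Q,j).
\end{equation}
Let $t=\theta/p\in(1,\infty)$ and let $t'$ be the conjugate exponent. For $y\ge0$, \eqref{thin} and the maximal inequality in $\ell_{t'}$ give
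$$\sum_jZ_jy_j\lesssim\sum_ly_l^*\sum_{j_Q=l}X_Q\lesssim\|\Lambda(f)\|_a^p\,\|y\|_{\ell_{t'}}.$$
Hence $\|z\|_a^p=\|Z\|_{\ell_t}\lesssim\|\Lambda(f)\|_a^p$. By Proposition \ref{prop-Phi}, the operators $S_E$ are uniformly bounded.

Now let $f=\Phi_Q$ with $j_Q\ge0$ and $Q\in E_i$. Then $\Lambda(S_{E_i}f-f)=z$, and \eqref{Z} shows that $\|z\|_a^p\le C_Q\|\mu_{E_i}(Q,\cdot)\|_{\ell_t}$. Since $t>1$, this tends to zero by Lemma \ref{lem-order}. The $\Phi_Q$ span a dense subspace of $A$, and therefore so do the $s_I$.
\end{proof}

\subsection{The line $r=1/p$}

\begin{prop}\label{prop-neg1p}
Let $p<\infty$, $\theta\le1$ and $\theta\ne p$. No ordering of $(s_I)$ is a Schauder basis of $A=B^{1/p}_{p,\theta}$.
\end{prop}

\begin{proof}
Let $E$ be finite, let $\one_x$ be the indicator of the point $x$, and put $g_x=S_E\one_x$. We call $(I,I',x)$ a \emph{transition} if $I\in E$ and $I'\notin E$ have nonnegative levels that differ by at most one, and $x$ is a sample point of both. All constants below are independent of $E$.

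\emph{Step 1.} We claim that every transition has a $Q$ with
\begin{equation}\label{trans}
|w_Q(g_x)|\gtrsim1,\qquad|j_Q-j_I|+\varrho(I,Q)\lesssim1.
\end{equation}
On each level, $g_x$ involves boundedly many splines. They have bounded coefficients and are centered near $x$ on their own scale. Thus \eqref{ws} gives $|w_Q(g_x)|\lesssim1$ for all $Q$, and
$$|g_x'(y)|\lesssim\sum_j2^je^{-c2^j|y-x|}\lesssim|y-x|^{-1}.$$
The functional $\Gamma=\lambda_I/\lambda_I(\one_x)-\lambda_{I'}/\lambda_{I'}(\one_x)$ annihilates constants. It uses only points at a distance between $|I|/4$ and $C|I|$ from $x$. Moreover,
$$1=\Gamma(g_x)=\sum_Qw_Q(g_x)\Gamma(\phi_Q).$$
Each level $l$ has boundedly many nonzero terms, all with $\varrho(I,Q)\lesssim1$. For $l\le j_I$ we have $|\Gamma(\phi_Q)|\lesssim2^{l-j_I}$. For $l>j_I$ the bound on $g_x'$ gives $|w_Q(g_x)|\lesssim2^{j_I-l}$ in these terms. So boundedly many levels near $j_I$ carry half of the sum, and \eqref{trans} follows.

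\emph{Step 2.} Suppose that the $S_E$ are uniformly bounded along some ordering. Let $X$ be a set of at most $M$ dyadic rationals, and let $f=\sum_{x\in X}\eps_x\eta(2^{D_x}(\cdot-x))$ with signs $\eps_x$. If the integers $D_x$ are large, then $S_Ef=\sum\eps_xg_x$. By \eqref{atoms}, $\|f\|_A\lesssim M^{1/p}$ if all $D_x$ are equal, and $\|f\|_A\lesssim M^{1/\theta}$ if they are distinct. Lemma \ref{lem-signs} yields
\begin{equation}\label{upper}
\Big\|\max_{x\in X}|w(g_x)|\Big\|_a\lesssim M^{1/\max\{p,\theta\}}.
\end{equation}

\emph{Step 3.} Let $\theta<p$. Take an initial segment $E$ that meets each of the levels $0\le j<M$. If $(j,k)$ is its rightmost element on level $j$, then $((j,k),(j,k+1),2^{-j}(k+1))$ is a transition. The indices $Q$ from \eqref{trans} occupy $\gtrsim M$ different levels. So the left side of \eqref{upper} is $\gtrsim M^{1/\theta}$, which is impossible for large $M$.

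Let $\theta>p$. Take an initial segment $E$ that contains all $I\subset[0,1)$ with $j_I\le n$. The maximal intervals $I'\subset[0,1)$ outside $E$ partition $[0,1)$ and have levels above $n$. Since $\sum_{l>n}2^{-l}=2^{-n}$, some level contains $M=2^n$ of them. Each of these gives a transition $(\hat I',I',x_{I'})$. We obtain $\gtrsim M$ different indices $Q$ on boundedly many levels. So the left side of \eqref{upper} is $\gtrsim M^{1/p}$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sch}]
Sufficiency follows from Theorem \ref{thm-unc}, Propositions \ref{prop-nat} and \ref{prop-exotic}, and $B^r_{p,p}=F^r_{p,p}$.

Conversely, let some ordering be a basis. By Lemma \ref{lem-min} and Proposition \ref{prop-neg1p}, we have $\sigma<1/p$, and either $r>1/p$, or $r=1/p\ge1$ and $A$ is an $F$-space. If $r<2m$, this is (i) or (ii). If $A=B^{2m}_{p,\theta}$ with $\theta>p$, it is (iii). In all remaining cases $A\hookrightarrow F^{2m}_{q,\infty}$ with $q=\max\{p,1/(2m)\}$. The expansion of the function in Proposition \ref{prop-neg2m} then fails to converge in $A$.
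\end{proof}

\section{Consequences for the Haar system}

Let $h_{j,k}=\chi_{j+1,2k}-\chi_{j+1,2k+1}$ for $j\ge0$ and $h_{-1,k}=\chi_{-1,k}$, and put $H_I(g)=|I|^{-1}\langle g,h_I\rangle$. Parts (i) and (ii) below answer the questions in \cite[\S\S1.7.1, 1.7.2]{GSU-fr}. Part (iii) answers the density question of \cite{GSU-B} in dimension one for $p>1/2$.

\begin{cor}
\begin{itemize}
\item[(i)] Let $1<p<\infty$ and $1/p\le\sigma<1$. Then $\|g\|_{F^\sigma_{p,\theta}}\asymp\|H(g)\|_{f^\sigma_{p,\theta}}$ for all $g\in F^\sigma_{p,\theta}$ if and only if $\sigma>1/\theta-1$ and $\sigma\notin\{1/p,1/\theta\}$.
\item[(ii)] Let $1<p<\infty$ and $0<\theta\le\infty$. The inequality $\|g\|_{B^{1/p}_{p,\theta}}\lesssim\|H(g)\|_{b^{1/p}_{p,\theta}}$ fails on $C_c^\infty$.
\item[(iii)] Let $1/2<p<1$ and $p<\theta<\infty$. The Haar functions span a dense subspace of $B^1_{p,\theta}$.
\end{itemize}
\end{cor}

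\begin{proof}
Let $m=1$, so that $r=\sigma+1$ and $H_{j,k}(f')=-2^j\lambda_{j,k}(f)$ for $j\ge0$. For $1<p<\infty$ and $0<\sigma<1$ we have $A^\sigma_{p,\theta}\hookrightarrow L_p$ and $\|f\|_{A^r_{p,\theta}}\asymp\|f\|_p+\|f'\|_{A^\sigma_{p,\theta}}$. Hence
\begin{align*}
\|f\|_{A^r_{p,\theta}}&\asymp\|(f(k))\|_{\ell_p}+\|f'\|_{A^\sigma_{p,\theta}},\\
\|\lambda(f)\|_{a^r_{p,\theta}}&\asymp\|(f(k))\|_{\ell_p}+\|H(f')\|_{a^\sigma_{p,\theta}}.
\end{align*}
So each inequality between the two quasi-norms of $f'$ implies the corresponding one for $f$. This gives the necessity in (i). It also gives (ii), because the functions in Step 3 of Proposition \ref{prop-nec} are smooth.

For the sufficiency in (i), take $\zeta\in C_c^\infty(0,1)$ with integral $1$ and put $g_0=\sum_kH_{-1,k}(g)\zeta(\cdot-k)$. Both quasi-norms of $g_0$ are $O(\|(H_{-1,k}(g))\|_{\ell_p})$, which is controlled by either quasi-norm of $g$. Moreover $g-g_0=f'$ with some $f\in F^r_{p,\theta}$ that vanishes on $\zz$. Now apply Theorem \ref{thm-equi} to $f$.

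For (iii), write $g\in C_c^\infty$ as $f'+c\,h_{-1,0}$ with compactly supported $f$. Then $f\in B^2_{p,\theta}$, since $2<1+1/p$. Approximate $f$ by finite Faber sums, using Theorem \ref{thm-sch}(iii), and differentiate.
\end{proof}

\appendix
\section{Definitions and auxiliary statements}

\subsection{Function spaces and wavelets}
The spaces $B^r_{p,\theta}$ and $F^r_{p,\theta}$ are the usual Fourier-analytic ones \cite{Tr83}. For a sequence $c=(c_I)$ put $c_j=\sum_kc_{j,k}\chi_{j,k}$ and
$$\|c\|_{b^r_{p,\theta}}=\big\|(2^{jr}\|c_j\|_p)_j\big\|_{\ell_\theta},\qquad\|c\|_{f^r_{p,\theta}}=\big\|\,\|(2^{jr}c_j)_j\|_{\ell_\theta}\big\|_p.$$
If $c$ is supported on the indices $(j,0)$, $j\ge0$, then
\begin{equation}\label{towernorm}
\|c\|_a\asymp\|(2^{j(r-1/p)}c_{j,0})\|_{\ell_\nu},
\end{equation}
with $\nu=\theta$ for $b$ and $\nu=p$ for $f$. For $f$, split the integral into the intervals $[2^{-i-1},2^{-i})$ and use Hardy's inequality.

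Besides the elementary embeddings for fixed $p$, we use the following ones \cite[\S2.2]{RS}. First, $A\hookrightarrow B^{r-1/p}_{\infty,\infty}$. Second, for $q<p<\infty$ both $F^{1/q}_{q,\infty}$ and $B^{1/q}_{q,p}$ embed into $F^{1/p}_{p,\theta}$. Third, $B^{1/p}_{p,\theta}$ with $\theta\le1$ and $F^{1/p}_{p,\theta}$ with $p\le1$ embed into $B^0_{\infty,1}\hookrightarrow C(\re)$.

Let $K>2m+2$ be large in terms of the finitely many parameters that occur in a given proof. Let $\varphi,\psi\in C^K$ be a compactly supported Daubechies scaling function and wavelet, with $\int x^i\psi=0$ for $i\le K$. Put $\phi_{-1,k}=\varphi(\cdot-k)$, $\phi_{j,k}=\psi(2^j\cdot-k)$ for $j\ge0$, and $w_Q(f)=|Q|^{-1}\langle f,\phi_Q\rangle$. Then $w$ is an isomorphism of $A$ onto $a$, and $f=\sum w_Q(f)\phi_Q$ \cite[Theorem 1.64]{Tr06}. After an integer translation of $\psi$ we may assume that
$$\omega:=\int x_+^{2m-1}\psi(x)\,dx\ne0.$$
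Indeed, otherwise homogeneity would make all coefficients of $x_+^{2m-1}$ on levels $\ge0$ vanish, and this function would belong to $C^K$.

Finally, fix $\eta\in C_c^\infty(-\frac14,\frac14)$ with $\eta(0)=1$ and $\int x^i\eta=0$ for $i\le K$. The functions $\eta_{j,k}=\eta(2^{j_+}\cdot-k)$ are smooth atoms, so that \cite{FJ,Tr06}
\begin{equation}\label{atoms}
\Big\|\sum c_I\eta_I\Big\|_A\lesssim\|c\|_a.
\end{equation}

\subsection{Inequalities for sequences}
In the $b$-case the \emph{admissible} exponents are $u=v=p$. In the $f$-case they are any $0<u<\min\{p,\theta\}$, together with any $v>\max\{p,\theta\}$ or $v=\infty$.

\begin{lem}\label{lem-transfer}
Let $d\ge0$ and $R\ge1$. Let $\mathcal R$ be a set of pairs $(I,Q)$ with $j_Q=j_I+d$ and $\varrho(I,Q)\le R$. Put
$$c^\downarrow_Q=\sum_{I:(I,Q)\in\mathcal R}|c_I|,\qquad c^\uparrow_I=\sum_{Q:(I,Q)\in\mathcal R}|c_Q|.$$
For admissible $u,v$ the following holds, with $C$ independent of $d$ and $R$.
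\begin{itemize}
\item[(i)] $\|c^\downarrow\|_a\lesssim R^C2^{dr}\|c\|_a$ and $\|c^\uparrow\|_a\lesssim R^C2^{-d(r-\max\{1,1/u\})}\|c\|_a$.
\item[(ii)] If each $I$ occurs in at most $R$ pairs, then $\|c^\downarrow\|_a\lesssim R^C2^{d(r-1/v)}\|c\|_a$ and $\|c^\uparrow\|_a\lesssim R^C2^{-d(r-1/u)}\|c\|_a$.
\end{itemize}
\end{lem}

\begin{proof}
Each $Q$ occurs in $O(R)$ pairs, and each $I$ in $O(R2^d)$ pairs. In the $b$-case the estimates follow from this count, H\"older's inequality and $\|c_j\|_p\asymp2^{-j/p}\|(c_{j,k})_k\|_{\ell_p}$.

In the $f$-case put $\cM_ug=(\cM|g|^u)^{1/u}$. Pointwise,
$$c^\downarrow_{j+d}\lesssim R^C\cM_uc_j,\qquad c^\uparrow_j\lesssim R^C2^{d\max\{1,1/u\}}\cM_uc_{j+d}.$$
Under the hypothesis of (ii), the last factor $2^{d\max\{1,1/u\}}$ can be replaced by $2^{d/u}$. The Fefferman-Stein inequality now gives everything except the first estimate in (ii) for $v<\infty$.

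For that estimate take $0<\nu<\min\{1,p,\theta\}$ and $t=(v/\nu)'$. Let $\Omega_I$ be the union of the $Q$ paired with $I$, so that $|\Omega_I|\lesssim R2^{-d}|I|$. For $h_j\ge0$, H\"older's inequality gives
$$\int|c^\downarrow_{j+d}|^\nu h_j\le\sum_{j_I=j}|c_I|^\nu\int_{\Omega_I}h_j\lesssim R^C2^{-d\nu/v}\int|c_j|^\nu\cM_th_j.$$
Multiply by $2^{(j+d)r\nu}$, sum over $j$, and take the supremum over the unit ball of $L_{(p/\nu)'}(\ell_{(\theta/\nu)'})$. Both exponents of this space exceed $t$, so $\cM_t$ is bounded on it.
\end{proof}

\begin{lem}\label{lem-signs}
For finitely many sequences $c^i$ there are signs $\eps_i$ such that
$$\Big\|\sum_i\eps_ic^i\Big\|_a\gtrsim\Big\|\max_i|c^i|\Big\|_a,$$
where the maximum is taken entrywise. The constant depends only on $p$ and $\theta$.
\end{lem}

\begin{proof}
Take independent random signs. For each $I$, flipping the sign of the largest term shows that $|\sum_i\eps_ic^i_I|\ge\max_i|c^i_I|$ with probability at least $1/2$. Let $\nu=\min\{1,p,\theta\}$. The map $c\mapsto\||c|^{1/\nu}\|_a^\nu$ is a monotone norm. Jensen's inequality therefore gives $\mathbb E\|\sum_i\eps_ic^i\|_a^\nu\ge\frac12\|\max_i|c^i|\|_a^\nu$.
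\end{proof}

\end{document}
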